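\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{A necessary and sufficient growth condition for multidimensional Markov FBSDEs with superquadratic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coupled Markovian FBSDEs in which each component of the generator grows at an arbitrary rate in its own row of the control variable, and we determine how strongly the rows may interact. A multidimensional Nagumo condition on the interaction gives global existence and uniqueness with bounded control. Every growth profile violating it admits a system without such a solution. For power interactions the condition is an inequality along cycles. For a drift depending on the control, linear growth is the exact threshold.

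\medskip\noindent\textbf{Keywords:} Markovian FBSDE, superquadratic growth, Nagumo condition, gradient blow-up.

\noindent\textbf{AMS classification:} 60H10, 35K40, 35B44.
\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. This paper is concerned with the system
\begin{equation}\label{fbsde}
\begin{cases}
X_t=x+\int_0^t b_s(X_s,Y_s,Z_s)\,ds+\int_0^t\sigma_s(X_s)\,dW_s,\\[2pt]
Y_t=h(X_T)+\int_t^T g_s(X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad t\in[0,T],
\end{cases}
\end{equation}
with deterministic coefficients and values in $\R^m\times\R^l\times\R^{l\times d}$. We ask when it is solvable on every time interval if the component $g^i$ may grow at any rate in the $i$-th row $z^i$ of $z$.

Our starting point is the global theorem of Kupper, Luo and Tangpi \cite{KLT}. There $\sigma$ is non-degenerate and depends on time only, $b$ does not depend on $z$, and $g^i$ does not depend on the rows $z^j$, $j\ne i$. Thus the components do not interact through the control process. We admit such interaction and find the exact limit on its growth, namely the integral condition (N) below. Theorem \ref{suff} shows that (N) is sufficient and Theorem \ref{nec} that it is necessary. The condition allows all subquadratic interactions, triangular interactions of arbitrary growth, and superquadratic interactions that are compensated along every cycle of components. In the diagonal setting of \cite{KLT}, the drift may have any sublinear growth in $z$, while linear growth can destroy solvability (Theorem \ref{drift}).

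For sufficiency we truncate each row of the gradient of the decoupling field $u$ at its own level, and compare $u^i(t,x)-u^i(t,x')$ with a concave function of $|x-x'|$. At a touching point the two gradients agree, so the diagonal term cancels. This two-point method goes back to Kruzhkov \cite{Kru} and Ishii and Lions \cite{IL}; see also \cite{AC,PP}. It has been used for scalar equations outside the Nagumo range by Tersenov \cite{Te}, and for systems coupled through $y$ by Ley and Nguyen \cite{LN}.

Necessity is the harder part. Interior gradient blow-up for scalar equations, as in Giga \cite{Gi} and Angenent and Fila \cite{AF}, is driven by a superquadratic term that distinguishes the two sides of a steep front. Our diagonal terms see only the gradient. We let each component form a front in its own space variable and add a small transversal perturbation, from whose gradient the diagonal term can read the side. The perturbation has critical points, where this fails. We place them inside the fronts of the other components, where the interaction term is large enough to take over.

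Non-degenerate Lipschitz FBSDEs are treated in \cite{MPY,De}. For scalar $Y$, quadratic generators are covered by \cite{Ko} and superquadratic ones by \cite{DHB,CN}. For Markovian quadratic systems, global results under the structure of Bensoussan and Frehse \cite{BF} are due to Xing and \v Zitkovi\'c \cite{XZ} and, in the coupled case, to Jackson \cite{J1,J2}; see \cite{FHT} for non-Markovian systems. That structure allows a drift of linear growth in $z$ but restricts the generator to quadratic growth. Theorem \ref{drift} shows that it cannot be combined with diagonal growth $|z^i|^{2+\delta}$ for any $\delta>0$. Further work on superquadratic systems includes the local theory of Fromm and Imkeller \cite{FI}, the global results of Hua and Luo \cite{HL} for diagonal generators under monotonicity conditions, and the preprint of Nam \cite{Nam} on path-dependent equations.

Section \ref{s2} states the results. Section \ref{s3} constructs decoupling fields with bounded gradient, and Section \ref{s4} contains the proofs of the main results.

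\section{Main results}\label{s2}

We work with the augmented filtration of $W$ and an arbitrary horizon $T>0$. A solution $(X,Y,Z)$ of \eqref{fbsde} is adapted, with $X,Y$ continuous and $Z$ predictable. We call it \emph{bounded} if $Y$ and $Z$ are essentially bounded. All coefficients are Borel, and $|\cdot|$ is the Euclidean norm. Put $a=\sigma\sigma^*$ and
\[
G^i_t(x,y,p):=g^i_t\big(x,y,p\sigma_t(x)\big)+p^i\cdot b_t\big(x,y,p\sigma_t(x)\big),\qquad p\in\R^{l\times m}.
\]
A \emph{gauge} is a family of continuous functions $\kappa_1,\dots,\kappa_l$ on $\R_+^l$, nondecreasing in each variable, with $\kappa_i(r)\ge1+r_i^2$. We use the following conditions.
\begin{itemize}
\item[(A1)] $\sigma$ is bounded and Lipschitz in $x$, uniformly in $t$, and $a\ge2\nu I$ for some $\nu>0$.
\item[(A2)] $h$ is bounded and Lipschitz.
\item[(A3)] On each set $\{|y|,|z|\le r\}$, the functions $b$ and $g$ are bounded and Lipschitz in $(y,z)$, uniformly in $(t,x)$.
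\item[(A4)] There is $k_0\ge0$ such that $\sign(y^i)\,g^i_t(x,y,z)\le k_0(1+|y|)$ whenever $z^i=0$.
\item[(A5)] For every $M$ there is $C_M$ such that
\[
|G^i_t(x,y,p)-G^i_t(x',y',p')|\le C_M\,\kappa_i(r)
\]
whenever $p^i=p'^i$, $|x-x'|\le(1+|p^i|)^{-1}$, $|y|,|y'|\le M$, and $|p^j|,|p'^j|\le r_j$ for all $j$.
\end{itemize}
Condition (A5) does not see terms of $G^i$ that depend only on $(t,p^i)$. The model case is $\sigma=I$, $b=0$ and
\begin{equation}\label{model}
g^i=H^i_t(z^i)+F^i_t(x,y,z),\qquad |F^i|\le C\kappa_i(|z^1|,\dots,|z^l|),
\end{equation}
with no growth restriction on $H^i$.

Write $L^{i\to s}$ for the vector $L$ with its $i$-th coordinate replaced by $s$. Our condition on the gauge is
\begin{equation}\tag{N}
\sup_{L\in\R_+^l}\ \min_{1\le i\le l}N_i(L)=\infty,\qquad\text{where}\quad N_i(L):=\int_0^{L_i}\frac{s\,ds}{\kappa_i(L^{i\to s})}.
\end{equation}
For $l=1$ this is the classical Bernstein--Nagumo condition.

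\begin{theorem}\label{suff}
Suppose that (A1)--(A5) hold for a gauge satisfying (N). Then \eqref{fbsde} has a unique bounded solution for every initial value. It has the form $Y_t=u(t,X_t)$, $Z_t=Du(t,X_t)\sigma_t(X_t)$, where $u$ and $Du$ are bounded.
\end{theorem}

\begin{theorem}\label{nec}
Let $\kappa$ be a gauge violating (N), let $T>0$ and $\delta\in(0,1]$, and take $m=d=l$, $\sigma=I$, $b=0$. There are a smooth periodic $h$ and a generator of the form \eqref{model}, independent of $y$, such that:
\begin{itemize}
\item[(i)] (A1)--(A5) hold, $|H^i_t(z^i)|\le C|z^i|^{2+\delta}$, and $g$ is Lipschitz in $(x,z)$ on each set $\{|z|\le r\}$, uniformly in $t$;
\item[(ii)] for no initial value does \eqref{fbsde} have a solution with bounded $Z$.
\end{itemize}
\end{theorem}

Thus a gauge guarantees global solvability if and only if it satisfies (N). For powers the condition takes a form familiar from small-gain theorems in control theory \cite{DRW}.

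\begin{corollary}\label{cycle}
Let $\alpha_{ij}\ge0$ and $\kappa_i(r)=1+r_i^2+\sum_{j\ne i}r_j^{\alpha_{ij}}$. All systems satisfying (A1)--(A5) with this gauge have a bounded solution if and only if
\begin{equation}\label{cyc}
\alpha_{i_1i_2}\alpha_{i_2i_3}\cdots\alpha_{i_ki_1}<2^k\qquad\text{for all $k\ge2$ and all distinct } i_1,\dots,i_k.
\end{equation}
\end{corollary}

For example, take $\sigma=I$, $b=0$, any locally Lipschitz $H^1,H^2$, and
\[
g^1=H^1(z^1)+|z^1|(1+|z^2|)^{\alpha},\qquad g^2=H^2(z^2)+|z^2|(1+|z^1|)^{\alpha'}.
\]
By Young's inequality this system is globally solvable whenever $\alpha,\alpha'\ge0$ and $\alpha\alpha'<1$.

Condition (N) also holds for $\kappa_i=1+r_i^2+\psi(|r|)$ if $\liminf_{s\to\infty}\psi(s)/s^2=0$, as one sees by taking all $L_i$ equal. It holds for $\kappa_i=1+r_i^2+\psi(r_1+\dots+r_{i-1})$ with no growth restriction on $\psi$, by taking $L_1\ll\dots\ll L_l$. Here $\psi\ge0$ is continuous and nondecreasing.

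We next keep the diagonal generators of \cite{KLT} and let the drift depend on $z$. Given a continuous nondecreasing $\beta:\R_+\to[1,\infty)$, consider the following condition.
\begin{itemize}
\item[(D$_\beta$)] $\sigma$ depends only on $t$. Each $g^i$ depends on $z$ only through $z^i$ and is Lipschitz in $(x,y)$, uniformly in $(t,z)$. Moreover $|b_t(x,y,z)|\le C(|y|+\beta(|z|))$ for some $C$.
\end{itemize}

\begin{theorem}\label{drift}
If $\liminf_{r\to\infty}\beta(r)/r=0$, then every system satisfying (A1)--(A3) and (D$_\beta$) has a unique bounded solution. If $\liminf_{r\to\infty}\beta(r)/r>0$, then for all $T>0$ and $\delta\in(0,1]$ there is such a system, with $l=m=d=2$, $\sigma=I$ and $|g^i|\le C(1+|z^i|^{2+\delta})$, that has no solution with bounded $Z$.
\end{theorem}

\begin{remark}
The global theorem of \cite{KLT} is contained in the case $\beta\equiv1$, and its hypothesis on mixed second differences of $g$ is not needed. Uniqueness among square integrable solutions with bounded $Z$ follows as well, because $Y$ is then bounded by Gronwall's lemma.

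The negative statements concern classes of equations and solutions with bounded control. They do not exclude solutions with unbounded $Z$. Volatilities depending on $y$, which \cite{J2} allows in the quadratic case, are not treated here.
\end{remark}

Condition (A4) serves to bound $Y$. It can be relaxed if the interaction grows linearly.

\begin{proposition}\label{linear}
Assume (A1)--(A3) and that, for some $k_0$ and all $i$,
\begin{align*}
|g^i_t(x,y,z)|&\le k_0(1+|y|+|z|)&&\text{if }z^i=0,\\
|G^i_t(x,y,p)-G^i_t(x',y',p')|&\le k_0(1+|y|+|y'|+|p|+|p'|)&&\text{if }p^i=p'^i,\ |x-x'|\le1.
\end{align*}
Then \eqref{fbsde} has a unique bounded solution.
\end{proposition}

When $b$ is bounded and $\sigma$ depends only on $t$, one may therefore add to a diagonal generator as in (D$_\beta$) any Lipschitz function of $(x,y,z)$ that is bounded at $y=0$, $z=0$.

\section{Parabolic systems with bounded gradients}\label{s3}

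Throughout this section (A1) and (A3) are in force. The system associated with \eqref{fbsde} is
\begin{equation}\label{pde}
\partial_tu^i+\tfrac12\tr(aD^2u^i)+G^i_t(x,u,Du)=0,\qquad i=1,\dots,l.
\end{equation}
A \emph{regular solution} on $[t_0,t_1]$ is a bounded continuous function on $[t_0,t_1]\times\R^m$, with bounded $Du$, which lies in $W^{1,2}_{q,\mathrm{loc}}([t_0,t_1)\times\R^m)$ for all $q<\infty$ and satisfies \eqref{pde} almost everywhere. Let $k_a$ be the Lipschitz constant of $a$ in $x$, and put $c_0=k_a^2/(4\nu)$.

\begin{theorem}\label{field}
Let $M,\ell>0$ and $L\in(\ell,\infty)^l$, and let $\varphi^1,\dots,\varphi^l$ be bounded and $\ell$-Lipschitz. Put $\mathcal D=\{(y,p):|y^j|\le M,\ |p^j|\le L_j\text{ for all }j\}$. Suppose that for all $i$ and all $(y,p),(y',p')\in\mathcal D$:
\begin{itemize}
\item[(a)] $\sign(y^i)G^i_t(x,y,p)\le B+k\max_j|y^j|$ if $p^i=0$, where $B,k\ge0$ and
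\[
\big(\max\nolimits_j\|\varphi^j\|_\infty+B(t_1-t_0)\big)e^{k(t_1-t_0)}\le M;
\]
\item[(b)] $G^i_t(x,y,p)-G^i_t(x',y',p')\le\psi_i(|p^i|)$ if $p^i=p'^i$, $|p^i|\ge\ell$ and $|x-x'||p^i|\le2M$, where $\psi_i$ is continuous and positive, and
\begin{equation}\label{nag}
\int_\ell^{L_i}\frac{s\,ds}{\psi_i(s)+c_0M}\ge\frac M\nu.
\end{equation}
\end{itemize}
Then \eqref{pde} has a regular solution on $[t_0,t_1]$ with $u(t_1,\cdot)=\varphi$ and $(u,Du)\in\mathcal D$.
\end{theorem}

The gradient bound comes from the following scalar estimate.

\begin{lemma}\label{two}
Let $\tilde a\ge2\nu I$ be symmetric, bounded and $k_a$-Lipschitz in $x$. Let $v\in C^{1,2}_b([t_0,t_1]\times\R^m)$ solve
\[
\partial_tv+\tfrac12\tr(\tilde aD^2v)+\Phi(t,x,Dv)=0,
\]
where $|v|\le M$, $v(t_1,\cdot)$ is $\ell$-Lipschitz, and $\Phi$ is uniformly Lipschitz in its last variable. Suppose that
\[
\Phi(t,x,q)-\Phi(t,x',q)\le\psi_i(|q|)\qquad\text{for }\ell\le|q|\le L_i,\quad|x-x'||q|\le2M,
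\]
and that \eqref{nag} holds. Then $|Dv|\le L_i$.
\end{lemma}

\begin{proof}
Define $\omega$ by $\omega(0)=0$ and
\[
r=2\nu\int_{\omega'(r)}^{L_i}\frac{ds}{\psi_i(s)+c_0M},\qquad\text{so that}\qquad2\nu\omega''=-\psi_i(\omega')-c_0M.
\]
By \eqref{nag} there is $r_0$ with $\omega(r_0)=2M$ and $\ell\le\omega'\le L_i$ on $[0,r_0]$. By concavity, $r\omega'(r)\le2M$ there. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\epsilon_t=\epsilon e^{c(t_1-t)}$, and consider
\[
v(t,x)-v(t,x')-\omega(|x-x'|)-\epsilon_t(\langle x\rangle+\langle x'\rangle),\qquad|x-x'|\le r_0.
\]
This function is negative if $t=t_1$ or $|x-x'|\in\{0,r_0\}$. Suppose that it is nonnegative somewhere. It then attains its maximum at a point with $t<t_1$ and $0<r:=|x-x'|<r_0$. Put $e=(x-x')/r$ and $q=\omega'(r)e$. At this point $Dv(t,x)$ and $Dv(t,x')$ are within $\epsilon_t$ of $q$, and
\[
\partial_tv(t,x)-\partial_tv(t,x')\le-2c\epsilon_t.
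\]
For all $w,w'\in\R^m$, the second order condition gives
\[
D^2v(t,x)[w,w]-D^2v(t,x')[w',w']\le\omega''\,(e\cdot(w-w'))^2+\frac{\omega'}r|(w-w')^\perp|^2+\epsilon_t(|w|^2+|w'|^2),
\]
where $\perp$ denotes the component orthogonal to $e$.

Write $\tilde a=\nu I+\tau^2$ with $\tau$ symmetric and positive. Since $\tau^2\ge\nu I$, we have $|\tau(t,x)-\tau(t,x')|^2\le c_0r^2$. For the part $\nu I$, apply the last inequality to $(e,-e)$ and to the pairs $(f,f)$, with $f$ running through an orthonormal basis of $e^\perp$. For the part $\tau^2$, apply it to corresponding columns of $\tau(t,x)$ and $\tau(t,x')$. Summing, we obtain
\[
\tfrac12\tr(\tilde aD^2v)(t,x)-\tfrac12\tr(\tilde aD^2v)(t,x')\le2\nu\omega''+\tfrac12c_0r\omega'+C\epsilon_t.
\]
Subtracting the equations at $x$ and $x'$ now yields
\[
0\le-2c\epsilon_t+2\nu\omega''+c_0M+\psi_i(\omega')+C\epsilon_t=(C-2c)\epsilon_t,
\]
with $C$ independent of $c$ and $\epsilon$. This is impossible for large $c$. Letting $\epsilon\to0$ gives $v(t,x)-v(t,x')\le L_i|x-x'|$ for $|x-x'|\le r_0$.
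\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $\pi$ be the nearest point projection onto $\mathcal D$. It truncates each $y^j$ and each row $p^j$ separately. The function $\bar G_t(x,y,p)=G_t(x,\pi(y,p))$ is bounded and uniformly Lipschitz in $(y,p)$. Extend the coefficients to all $t\in\R$ by their values at the endpoints of $[0,T]$. Let $G^n$ and $a^n$ be mollifications of $\bar G$ and $a$ in $(t,x)$, and let $\varphi^n$ be mollifications of $\varphi$. By the contraction principle and Schauder estimates \cite{LSU}, the system \eqref{pde} with data $(a^n,G^n,\varphi^n)$ has a solution $u^n\in C^{1,2}_b$.

Let $\Phi^i(t,x,q)$ be $G^{n,i}_t(x,u^n,Du^n)$ with the $i$-th row of $Du^n$ replaced by $q$. Then
\[
\Phi^i(t,x,Du^{n,i})=\Phi^i(t,x,0)+\vartheta^i\cdot Du^{n,i}
\]
with $\vartheta^i$ bounded. Put $m_n(t)=\max_j\|u^{n,j}(t,\cdot)\|_\infty$. By (a), $\sign(u^{n,i})\Phi^i(t,x,0)\le B+km_n(t)$. The scalar maximum principle on the sets $\{\pm u^{n,i}>0\}$ gives
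\[
m_n(t)\le m_n(t_1)+\int_t^{t_1}(B+km_n(s))\,ds,
\]
so $m_n\le M$ by Gronwall's lemma. Mollification shifts $x$ and $x'$ by the same vector and therefore preserves (b). Lemma \ref{two} applies to each $u^{n,i}$ and gives $|Du^{n,i}|\le L_i$.

Since the $G^n$ are uniformly bounded, the Feynman--Kac formula gives $|u^n(t,x)-\varphi^n(x)|\le C\sqrt{t_1-t}$. We also use the estimate
\[
\|w\|_{W^{1,2}_q}\le C\|\partial_tw+\tfrac12\tr(a^nD^2w)\|_{L^q},\qquad w(t_1,\cdot)=0,\quad1<q<\infty.
\]
It holds with $C$ independent of $n$, for uniformly elliptic bounded coefficients that are measurable in $t$ and equi-Lipschitz in $x$ \cite{K2}. Applied to cut-offs of $u^n$, it bounds $u^n$ in $W^{1,2}_{q,\mathrm{loc}}$. Along a subsequence, $u^n$ and $Du^n$ thus converge locally uniformly on $[t_0,t_1)\times\R^m$, while $\partial_tu^n$ and $D^2u^n$ converge weakly. For almost every $(t,x)$ we have $a^n\to a$ and $G^n\to\bar G$, the latter locally uniformly in $(y,p)$. The limit $u$ solves \eqref{pde} with $\bar G$ in place of $G$ and has terminal value $\varphi$. As $(u,Du)\in\mathcal D$, the truncation is inactive.
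\end{proof}

\begin{lemma}\label{verify}
Let $u$ be a regular solution on $[t_0,t_1]$.
\begin{itemize}
\item[(i)] If $(X,Y,Z)$ follows the dynamics \eqref{fbsde} on $[t_0,t_1]$, with $Y,Z$ bounded and $Y_{t_1}=u(t_1,X_{t_1})$, then $Y=u(\cdot,X)$ and $Z=(Du\,\sigma)(\cdot,X)$ on this interval.
\item[(ii)] For each initial value there is a unique such triple.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\hat Y=u(\cdot,X)$ and $\hat Z=(Du\,\sigma)(\cdot,X)$. The process $X$ has bounded drift and bounded non-degenerate diffusion, so It\^o's formula holds for functions in $W^{1,2}_{m+1,\mathrm{loc}}$ \cite[Section 2.10]{K1}. After localization it gives
\[
d\hat Y^i=\Big(-g^i(X,\hat Y,\hat Z)+Du^i\cdot\big[b(X,Y,Z)-b(X,\hat Y,\hat Z)\big]\Big)dt+\hat Z^i\,dW.
\]
By (A3), $Y-\hat Y$ has terminal value zero and drift bounded by $C(|Y-\hat Y|+|Z-\hat Z|)$. It\^o's formula for $|Y-\hat Y|^2$ and Gronwall's lemma prove (i).

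(ii) An SDE with bounded Borel drift and volatility satisfying (A1) has a pathwise unique strong solution \cite{Ve,GM}. Apply this to the drift $b_t(x,u,Du\,\sigma)$. The formula above shows that $(X,\hat Y,\hat Z)$ is a solution, and (i) gives uniqueness.
\end{proof}

\section{Coupled FBSDEs with interacting superquadratic generators}\label{s4}

\subsection{Proof of Theorem \ref{suff}}

We apply Theorem \ref{field} on $[0,T]$ with $\varphi=h$ and $\ell=1+\operatorname{Lip}(h)$. By (A4), condition (a) holds with $B=k_0$, $k=k_0\sqrt l$ and a constant $M\ge1$ that does not depend on $L$.

Suppose that $|p^i|\ge\ell$ and $|x-x'||p^i|\le2M$. The segment from $x$ to $x'$ splits into $\lceil4M\rceil$ pieces of length at most $(1+|p^i|)^{-1}$. By (A5), the inequality in (b) holds with
\[
\psi_i(s)=\lceil4M\rceil\,C_{\sqrt lM}\,\kappa_i(L^{i\to s}),
\]
where we may take $C_{\sqrt lM}\ge1$. Thus $\psi_i(s)+c_0M\le C\kappa_i(L^{i\to s})$ with $C$ independent of $L$. Since $\kappa_i(L^{i\to s})\ge1+s^2$, the interval $[0,\ell]$ contributes at most $\frac12\log(1+\ell^2)$ to $N_i(L)$. By (N) we can choose $L$ with
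\[
N_i(L)\ge\tfrac12\log(1+\ell^2)+CM/\nu\qquad\text{for all }i.
\]
Then $L_i>\ell$ and \eqref{nag} holds. Theorem \ref{field} and Lemma \ref{verify} complete the proof.\qed

\subsection{Proof of Theorem \ref{nec}}\label{constr}

We construct a smooth periodic function $u$ on $(0,T]\times\R^l$ whose gradient is unbounded as $t\downarrow0$, and then a generator for which it solves \eqref{pde}. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Constants $C$ do not depend on time or on the parameter $\theta$ below.

\medskip\noindent\emph{Step 1: A path of slopes.}
Let $\varrho$ be a smooth probability density supported in $[\frac1{64},\frac1{32}]^l$, and put
\[
w_i(r)=\int\frac{\varrho(c)\,dc}{\kappa_i(c_1r_1,\dots,c_lr_l)},\qquad r\in(0,\infty)^l.
\]
This function is smooth and nonincreasing in each variable, and
\begin{equation}\label{w}
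\frac1{\kappa_i(r/32)}\le w_i(r)\le\frac1{\kappa_i(r/64)},\qquad w_i+r_i|\partial_iw_i|\le Cr_i^{-2}.
\end{equation}
Put $n_i(L)=\int_1^{L_i}s\,w_i(L^{i\to s})\,ds$, so that $n_i(L)\le64^2N_i(L/64)$. Since (N) fails, there is $A$ such that $\min_in_i\le A$ on $[64,\infty)^l$ and $n_i(64,\dots,64)\le A$ for all $i$. Solve
\[
\dot L_i(\theta)=\chi\big(n_i(L(\theta))-A\big),\qquad L_i(0)=64,\qquad\theta\ge0.
\]
All $L_i$ are smooth and nondecreasing. At each $\theta$ one of them has derivative $1$, so $\max_iL_i(\theta)\to\infty$. While $n_i>A+\frac12$, the coordinate $L_i$ is constant and the others do not decrease, so $n_i$ does not increase. Hence
\begin{equation}\label{path}
n_i(L(\theta))\le A+1\qquad\text{for all $i$ and }\theta.
\end{equation}

\medskip\noindent\emph{Step 2: One-dimensional fronts.}
Fix $i$ and write $\lambda=1/L_i(\theta)$. For $s\ge1$ put
\[
\mu(\theta,s)=\chi(\lambda s)\big(w_i(L(\theta)^{i\to s})+s^{-2-\delta}\big).
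\]
By \eqref{w} and \eqref{path} we have $0\le\mu\le Cs^{-2}$, $|\mu_s|\le Cs^{-3}$ and $\int_1^\infty s\mu\,ds\le A':=A+1+1/\delta$. Define $\eta(\theta)\in[1,C]$ by
\begin{equation}\label{eta}
\frac\pi2\eta+\int_1^\infty s\mu\,ds=\frac\pi2+A'.
\end{equation}
We specify a front by the position $\xi$ at which it has slope $p\in[1,L_i]$:
\[
\xi(\theta,p)=\eta\lambda\arcosh\frac1{\lambda p}+\int_p^\infty\mu\,ds,\qquad
K(\theta,p):=-\frac1{\xi_p}=\Big(\frac{\eta\lambda}{p\sqrt{1-\lambda^2p^2}}+\mu\Big)^{-1}.
\]
The two summands in $1/K$ give, respectively,
\begin{align}
K&\le pL_i\sqrt{1-\lambda^2p^2}&&\text{for all }p,\label{K1}\\
K&\le\min\big\{p^{2+\delta},\ \kappa_i(L(\theta)^{i\to p}/32)\big\}&&\text{for }p\le L_i/4.\label{K2}
\end{align}
Thus $K\le4p^{2+\delta}$ throughout. For $p\le L_i/2$ we have $|\partial_p(1/K)|\le Cp^{-3}$, and hence $|K_p|\le Cp^3$. Moreover $\xi\le C/p$, and $\xi\ge\int_p^{2p}s^{-3}ds=\frac38p^{-2}$ if $p\le L_i/8$. In particular, $\xi(\theta,\cdot)$ decreases from a value at least $\frac38$ to $0$.

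For $|x|\le\frac13$ define $P(\theta,x)\in[1,L_i]$ by $\xi(\theta,P)=|x|$, and put $U(\theta,x)=\int_0^xP(\theta,x')\,dx'$. Where $P\ge L_i/2$ we have $P=L_i/\cosh(x/(\eta\lambda))$. Hence $U$ is smooth in $(\theta,x)$, also at $x=0$. The preceding bounds give
\begin{gather}
U_{xx}=-\sign(x)K(\theta,P),\qquad|U_{xx}|\le CP^3,\qquad|U_{xxx}|\le CP^6,\label{Ux}\\
P\le C/|x|,\qquad\text{and}\qquad|x|\ge\tfrac38P^{-2}\ \text{ if }P\le L_i/8.\label{P}
\end{gather}
At $x=\xi(\theta,p)$ we have
\[
U=\int_p^{L_i}\frac{s\,ds}{K(\theta,s)}=\eta\arccos(\lambda p)+\int_p^\infty s\mu\,ds.
\]
By \eqref{eta}, it follows that $|U|\le\frac\pi2+A'$ and
\begin{equation}\label{leg}
U-p\xi=\frac\pi2+A'-\eta\Psi(\lambda p)-\int_1^\infty(s\wedge p)\mu\,ds.
\end{equation}
Here $\Psi(v)=\arcsin v+v\arcosh(1/v)$, and $\Psi'(v)=\arcosh(1/v)$.

\medskip\noindent\emph{Step 3: The path can be traversed in finite time.}
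Dots denote derivatives in $\theta$. Put
\[
\gamma_i(\theta)=|\dot\lambda|\log(4/\lambda)+\int_1^\infty|\dot\mu|\log(4s)\,ds.
\]
As a function of $\theta$, $\mu$ is the product of a nondecreasing factor with values in $[0,1]$ and a nonincreasing factor with values in $[0,Cs^{-2}]$. Thus $\int_0^\infty|\dot\mu|\,d\theta\le Cs^{-2}$. Since $\lambda$ is monotone, we get $\int_0^\infty\gamma_i\,d\theta<\infty$.

The function $s^{-1}\log(4s)$ decreases on $[1,\infty)$, and $\mu$ vanishes for $s\ge L_i/2$. Therefore \eqref{eta} gives $|\dot\eta|\lambda\log(4/\lambda)\le\gamma_i$. Also,
\[
\Psi'(\lambda p)\le\log(4/\lambda),\qquad\Psi(\lambda p)\le C\lambda p\log(4/\lambda).
\]
Because $U_x=p$ at $x=\xi$, the $\theta$-derivative of the left side of \eqref{leg} at fixed $p$ is $U_\theta$. Hence $|U_\theta|\le C\gamma_iP$. The same bounds give $|\xi_\theta|\le C\gamma_i(1-\lambda^2p^2)^{-1/2}$. Since $U_{\theta x}=K\xi_\theta$, \eqref{K1} and \eqref{K2} yield $|U_{\theta x}|\le C\gamma_iP^3$.

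Choose a smooth positive integrable $\Gamma\ge\sum_i\gamma_i$, and define $\theta=\theta(t)$ for $t\in(0,T]$ by
\[
t=T\int_\theta^\infty\Gamma\Big/\int_0^\infty\Gamma.
\]
We now regard all objects as functions of $t$ and restore the index $i$. Then $\theta(t)\to\infty$ as $t\downarrow0$, and
\begin{equation}\label{Ut}
|\partial_tU_i|\le CP_i,\qquad|\partial_t\partial_xU_i|\le CP_i^3.
\end{equation}

\medskip\noindent\emph{Step 4: The function $u$ and the diagonal terms.}
Let $\zeta$ be smooth, with $\zeta(s+\pi)=-\zeta(s)$, $\zeta(s)=s$ on $[-\frac14,\frac14]$, and $\frac14<\zeta\le\frac13$ on $(\frac14,\pi-\frac14)$. Note that $|\zeta(s)|\le C|\sin s|$. Let $V$ be smooth, positive on $(0,\frac15)$ and zero elsewhere, with $|V|+|V'|\le1/(4l)$. Write $\zeta_i=\zeta(x_i)$ and $P_i=P_i(t,\zeta_i)$, and set
\[
u^i(t,x)=U_i(t,\zeta_i)+V(\zeta_i)\sum_{j\ne i}\cos x_j,\qquad h=u(T,\cdot).
\]
Then $\partial_ju^i=-V(\zeta_i)\sin x_j$ for $j\ne i$. By \eqref{P} there is $p_0\ge3$ such that $P_i\le p_0$ if $|\zeta_i|\ge\frac18$. Since $V$ is flat at $0$, \eqref{P} also gives
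\begin{equation}\label{slope}
\big||\partial_iu^i|-P_i\big|\le\min\{\tfrac14,CP_i^{-3}\}\qquad\text{if }|\zeta_i|\le\tfrac14.
\end{equation}
In particular $P_i$ is everywhere comparable with $1+|Du^i|$.

Put $\tilde K_i(t,s)=(1-\chi(s/4))\chi(s/L_i)K_i(t,s)$, extended by zero to all $s\ge0$. This function is smooth and equals $K_i$ on $[2,L_i/4]$. It satisfies
\[
0\le\tilde K_i\le\min\{4s^{2+\delta},sL_i\},\qquad|\partial_s\tilde K_i|\le Cs^3.
\]
For $q\in\R^l$, let $q'$ be $q$ with its $i$-th coordinate set to zero. With a smooth positive function $\varepsilon$ on $\R_+$, to be chosen in Step 5, define
\[
H^i_t(q)=\tilde K_i(t,|q_i|)\Big[\frac12-\chi\Big(\frac{|q'|}{\varepsilon(|q_i|)}\Big)\Big],\qquad
R^i=-\partial_tu^i-\tfrac12\Delta u^i-H^i_t(Du^i).
\]
The function $H^i_t$ is smooth, and its gradient is bounded on bounded sets, uniformly in $t$. By \eqref{Ux} and \eqref{Ut}, for every $r$,
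\begin{equation}\label{tame}
Du^i,\ D^2u^i,\ R^i,\ DR^i\ \text{ are bounded on }\{P_i\le r\},\text{ uniformly in }t.
\end{equation}

\medskip\noindent\emph{Step 5: The residual.}
We claim that $\varepsilon$ can be chosen so that at every point one of the following holds:
\begin{align}
&|R^i|\le CP_i^2;\label{good}\\
&|R^i|\le CP_i^2+2\kappa_i(P_1/4,\dots,P_l/4),\ \text{ and }\ |Du^j|\ge\max\{2,P_j-\tfrac14\}\text{ for all }j.\label{bad}
\end{align}
If $P_i\le p_0$, or if $P_i\ge L_i/8$, then \eqref{good} follows from \eqref{K1}, \eqref{Ux}, \eqref{Ut} and the bounds on $\tilde K_i$.

Assume now that $p_0<P_i<L_i/8$, so that $0<|\zeta_i|<\frac18$. By \eqref{slope} and the bound on $\partial_s\tilde K_i$, we have $\tilde K_i(t,|\partial_iu^i|)=K_i(t,P_i)+O(1)$. Hence, with $q=Du^i$,
\[
R^i=K_i(t,P_i)\Big[\frac12\sign\zeta_i-\frac12+\chi\Big(\frac{|q'|}{\varepsilon(|q_i|)}\Big)\Big]+O(P_i).
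\]
If $\zeta_i<0$, then $q'=0$ and the bracket vanishes. It also vanishes if $\zeta_i>0$ and $|q'|\ge\varepsilon(|q_i|)$. In these cases \eqref{good} holds. In the remaining case,
\begin{equation}\label{fail}
|R^i|\le K_i(t,P_i)+CP_i,\qquad\zeta_i>0,\qquad V(\zeta_i)|\sin x_j|<\varepsilon(|q_i|)\quad(j\ne i).
\end{equation}

Let $2^n\le P_i<2^{n+1}$. By \eqref{K2},
\[
K_i(t,P_i)\le\phi_n(\theta):=\min\big\{8^{n+1},\ \kappa_i\big(L(\theta)^{i\to2^{n+1}}/32\big)\big\}.
\]
The function $\phi_n$ is bounded and nondecreasing. Choose $\theta_n$ with $\phi_n(\theta_n)\ge\frac12\sup\phi_n$. Then $\phi_n(\theta)\le2\phi_n(\theta\wedge\theta_n)$ for all $\theta$. Put $\Lambda_n=\max_jL_j(\theta_n)$.

By \eqref{P}, $\frac384^{-n-1}\le\zeta_i<\frac18$. Thus $V(\zeta_i)$ is bounded below by a positive number depending only on $n$. We choose $\varepsilon$ so small on $[2^n-1,2^{n+1}+1]$, for every $n$ and $i$, that \eqref{fail} implies
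\[
|\zeta_j|<\tfrac38\Lambda_n^{-2}\qquad\text{for all }j\ne i.
\]
This is possible because these intervals form a locally finite family. The second part of \eqref{P}, applied to the $j$-th front, now gives
\[
P_j\ge\min\{L_j(\theta)/8,\Lambda_n\}\ge L_j(\theta\wedge\theta_n)/8\ge8,\qquad j\ne i.
\]
Since also $2^{n+1}/32\le P_i/4$, we obtain
\[
K_i(t,P_i)\le2\phi_n(\theta\wedge\theta_n)\le2\kappa_i(P_1/4,\dots,P_l/4).
\]
All $|\zeta_j|$ are less than $\frac14$, so the lower bounds on $|Du^j|$ follow from \eqref{slope}. This proves \eqref{bad}.

\medskip\noindent\emph{Step 6: The generator.}
For $t\in(0,T]$ put
\[
\Theta(t,x,z)=\prod_{j=1}^l\Big[1-\chi\Big(\frac{1+|z^j|^2}{2(1+|Du^j(t,x)|^2)}\Big)\Big],\qquad F^i_t(x,z)=\Theta(t,x,z)R^i(t,x).
\]
Let $g^i=H^i_t(z^i)+F^i_t(x,z)$, with both terms equal to zero at $t=0$. Since $\Theta(t,x,Du)=1$, the function $u$ solves \eqref{pde} on $(0,T]\times\R^l$.

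On the support of $\Theta$ we have $1+|z^j|^2\ge\frac12(1+|Du^j|^2)$ for all $j$. Hence $P_j\le C(1+|z^j|)$ there, and in case \eqref{bad} also $|z^j|\ge P_j/4$. Both \eqref{good} and \eqref{bad} therefore give
\[
|F^i|\le C\kappa_i(|z^1|,\dots,|z^l|),
\]
which implies (A5). For bounded $z$, all $P_j$ are bounded on the support of $\Theta$. By \eqref{tame}, $F$ is then bounded and Lipschitz in $(x,z)$, uniformly in $t$. If $z^i=0$, then $H^i_t(z^i)=0$ and $P_i\le C$ on the support of $\Theta$, so $|g^i|\le C$. This gives (A4) and completes the proof of (i).

Suppose that $(X,Y,Z)$ is a solution with bounded $Z$. Then $g_t(X_t,Z_t)$ is bounded, and so is $Y$. The function $u$ is a regular solution on $[t_0,T]$ for every $t_0>0$. By Lemma \ref{verify}, $Z_t=Du(t,X_t)$ almost everywhere. The law of $X_t$ has full support for $t>0$ and $Du(t,\cdot)$ is continuous. Therefore
\[
\|Z\|_\infty\ge|Du(t,0)|\ge\max_iL_i(\theta(t))\qquad\text{for almost every }t.
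\]
The right side tends to infinity as $t\downarrow0$. This contradiction proves (ii).\qed

\subsection{Proof of Corollary \ref{cycle}}

By Theorems \ref{suff} and \ref{nec}, it suffices to show that (N) is equivalent to \eqref{cyc}. Here
\[
N_i(L)=\frac12\log\Big(1+\frac{L_i^2}{1+\sum_{j\ne i}L_j^{\alpha_{ij}}}\Big).
\]
If $\min_iN_i(L)\ge1$, then $L_i>1$ and $2\log L_i>\alpha_{ij}\log L_j$ for all $i\ne j$. Multiplying along a cycle gives \eqref{cyc}.

Conversely, assume \eqref{cyc}. Choose $\epsilon>0$ such that the weights $c_{ij}=(1+\epsilon)\alpha_{ij}/2$ have product at most $1$ along every cycle. Let $\gamma_i\in[1,\infty)$ be the largest product of weights along a path starting at $i$, the empty path included. Then $c_{ij}\gamma_j\le\gamma_i$, so $\alpha_{ij}\gamma_j<2\gamma_i$. For $L_i=n^{\gamma_i}$, all $N_i(L)$ tend to infinity with $n$.\qed

\subsection{Proof of Theorem \ref{drift}}

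Assume first that $\liminf\beta(r)/r=0$. Condition (A4) follows from (A3) and (D$_\beta$). Condition (A5) holds with
\[
\kappa_i(r)=1+r_i^2+r_i\,\beta(c|r|),\qquad c=\|\sigma\|_\infty.
\]
Take $L=(\Lambda,\dots,\Lambda)$ and $B=\beta(c\sqrt l\Lambda)$. For $B\le s\le\Lambda$ we have $\kappa_i(L^{i\to s})\le3s^2$. Hence $N_i(L)\ge\frac13\log(\Lambda/B)$, which is unbounded in $\Lambda$, and Theorem \ref{suff} applies.

If $\liminf\beta(r)/r>0$, it suffices to find an example with $|b|\le C(1+|z|)$. Let $l=2$ and $\kappa_i(r)=1+r_i(r_1+r_2)$. If $L_i$ is the smaller coordinate of $L$, then $N_i(L)\le1$. So (N) fails, and we may take $u,h,H^i,R^i,\Theta$ from Section \ref{constr}. By Step 5,
\[
|R^i|\le CP_i(P_1+P_2).
\]
Put $f^i=(1-\chi(2|\zeta_i|))R^i$. On its support $P_i\le p_0$, so by \eqref{tame} it is bounded and Lipschitz in $x$, uniformly in $t$. Define $v=(v_1,v_2)$ by
\[
v_i+\frac{\partial_ju^i}{\partial_iu^i}\,v_j=\frac{R^i-f^i}{\partial_iu^i},\qquad\{i,j\}=\{1,2\}.
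\]
Both numerators vanish where $|\zeta_i|\ge\frac14$, and there the quotients are taken to be zero. Where $|\zeta_i|\le\frac14$, \eqref{slope} gives $|\partial_iu^i|\ge\frac34P_i$. The off-diagonal coefficients are thus at most $\frac13$ in absolute value. Consequently $v$ is well defined and smooth, and
\[
v\cdot Du^i=R^i-f^i,\qquad|v|\le C(P_1+P_2).
\]
By \eqref{tame}, $Dv$ is bounded wherever $P_1+P_2$ is bounded.

Set $b_t(x,z)=\Theta(t,x,z)v(t,x)$ and $g^i_t(x,z)=H^i_t(z^i)+f^i_t(x)$, with value zero at $t=0$. As in Step 6, $|b|\le C(1+|z|)$, and $b$ is Lipschitz in $(x,z)$ for bounded $z$, uniformly in $t$. Thus (A1)--(A3) and (D$_\beta$) hold, and $u$ solves \eqref{pde} on $(0,T]\times\R^2$. For a solution with bounded $Z$ the drift of $X$ is bounded, so $X_t$ has full support by Girsanov's theorem. The end of Step 6 again gives a contradiction.\qed

\subsection{Proof of Proposition \ref{linear}}

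Suppose that the components of $\varphi$ are bounded by $E\ge1$ and are $E$-Lipschitz. In Theorem \ref{field} take $M=2E$, $\ell=4E$ and $L_i=\Lambda E$ with $\Lambda>4$. The conditions in (b) force $|x-x'|\le1$. Hence we may take $\psi_i\equiv B=C\Lambda E$ and $k=0$, with $C$ independent of $\Lambda$ and $E$. Condition \eqref{nag} becomes
\[
\frac{\Lambda^2-16}{2(C\Lambda+2c_0)}\ge\frac2\nu,
\]
which holds for a fixed large $\Lambda$. Condition (a) holds if $t_1-t_0\le1/(C\Lambda)$.

We obtain a regular solution on an interval whose length does not depend on $E$. At its left endpoint we restart with $\Lambda E$ in place of $E$. Starting from $h$ at time $T$, finitely many steps reach time $0$. Lemma \ref{verify}(ii), applied forwards on these intervals, gives a bounded solution. Lemma \ref{verify}(i), applied backwards, shows that every bounded solution has the same decoupling field and therefore coincides with it.\qed

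\end{document}
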